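# Label Consistent Clustering by Single Swaps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Label consistent clustering asks for a good clustering of a growing point set that relabels few of the old points. Chakraborty, Fichtenberger, Haeupler, Lattanzi, Norouzi-Fard and Svensson proved three approximation theorems for it, one for $k$-center and two for $k$-median. We give short proofs of all three, within the same running times and with somewhat better guarantees. The largest simplification is a single-swap local search that replaces both their tree embedding and their dynamic program.

## 1 Introduction

A clustering of a set $P$ of points in a metric space consists of at most $k$ centers $C\subseteq P$ and an assignment $\mu:P\to C$. Its $k$-center cost is $\max_{j}d(j,\mu(j))$, and its $k$-median cost is $\sum_j d(j,\mu(j))$. When the data change, one would like to keep the cost low while disturbing the clustering as little as possible.

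Lattanzi and Vassilvitskii [12] measured this disturbance by the number of centers that change. Chakraborty et al. [3], and concurrently Gadekar, Gionis and Marette [7], instead count the points whose assigned center changes. The proofs in [3] use a two-phase greedy algorithm, dynamic programming over random trees, and matroid intersection. We show that exchanges of one center for another are enough.

**Label consistent clustering.** Let $P_1\subseteq P_2$ have clusterings $\mathcal C_1=(C_1,\mu_1)$ and $\mathcal C_2=(C_2,\mu_2)$. The *switching cost* is the number of $j\in P_1$ with $\mu_1(j)\ne\mu_2(j)$.

**Definition ([3]).** In the *label consistent $k$-center ($k$-median) problem*, the input is $P_1,\mathcal C_1,P_2$ and an integer budget $S\ge0$. The task is to find a cheapest clustering of $P_2$ with switching cost at most $S$. We write $\mathrm{OPT}$ for its cost and put $n=|P_2|$.

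**Our contribution and techniques.** Each statement below implies the corresponding main theorem of [3]. We start with $k$-center, for which [3] obtains the factor $6$.

**Theorem 1.** *Label consistent $k$-center has a $3$-approximation algorithm with running time $O(n^2+kn\log n)$.*

The algorithm is that of [7], which follows the pattern of Hochbaum and Shmoys [9] for weighted centers. Our contribution here is an analysis by one exchange argument (Section 2).

For $k$-median, [3] obtains cost $O(\log k)\cdot(\mathrm{OPT}+\mathrm{cost}(P_1,\mathcal C_1))$.

**Theorem 2.** *For label consistent $k$-median, one can compute in time $O((nk+k^3)\operatorname{polylog}n)$ a clustering with switching cost at most $S$ whose cost, with probability at least $1-n^{-10}$, is at most $O(\log k)\cdot\mathrm{OPT}+\mathrm{cost}(P_1,\mathcal C_1)$.*

We start from an ordinary $k$-median solution and swap one center at a time, while slowly raising the price of exceeding the budget. The new idea is to raise connection costs to the power $1-\Theta(1/\log k)$. This changes the objective only by a constant factor, and it makes a one-line invariant hold along the search (Section 3.1).

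With resource augmentation, [3] obtains the next statement with $10$ in place of $9$.

**Theorem 3.** *For label consistent $k$-median, cost at most $9\cdot\mathrm{OPT}+\mathrm{cost}(P_1,\mathcal C_1)$ can be achieved in polynomial time*

1. *with $k+1$ centers and switching cost at most $S$;*
2. *for every fixed $\varepsilon>0$, with $k$ centers and switching cost at most $(1+\varepsilon)S$.*

The rounding in [3] encodes the budget by a second matroid and samples from a matroid intersection polytope. We keep the budget as one inequality and take an optimal vertex. That vertex lies between two solutions that differ by at most one swap (Section 3.2).

**Comparison with earlier work.** The analysis in [7] goes through an auxiliary algorithm that knows the optimum and two lemmas about it, and gives time $O(n^2\log n)$. The recent paper [8] lists the bounds of [3, 7] as the best known. Its own constant factors for $k$-median either allow centers to move or take fixed-parameter time in $k$.

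Our local search borrows test swaps from Arya et al. [1] and Lagrangian prices from Jain and Vazirani [10]. Cohen-Addad et al. [6] ran $k$-median local search on a different modified objective. In the rounding, the filtering is from [4] and the pairing is from Charikar and Li [5], both also used in [3]. Linearized costs and almost integral vertices come from work on knapsack median [5, 11, 14]. The enumeration of heavy centers is as in [3].

We use three results without proof: linear-time selection [2], polynomial-time computation of an optimal vertex of a linear program, and a fast approximation for ordinary $k$-median (Fact 6). The algorithm of [3] also begins with a routine of the last kind.

**Additional notation.** Write $P=P_2$ and assume $k\le n$. Let $\mathrm{Ball}(j,r)=\{i\in P:d(i,j)\le r\}$ and $f(C)=\sum_{j\in P}d(j,C)$. For a vector $z$, let $z(L)=\sum_{i\in L}z_i$. Let $C^*$ be the centers of an optimal solution, padded so that $|C^*|=k$.

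In the explicit time bounds, distance queries and arithmetic, including powers, have unit cost. We scale the nonzero distances to lie in $[1,\Delta]$. As in [3], Theorem 2 assumes $\Delta\le\operatorname{poly}(n)$. We read $\log k$ as at least $1$.

Given a radius $R$, which is always $\infty$ for $k$-median, define the *weight* of $i\in P$ and the target weight by
$$w_i=|\{j\in P_1:\mu_1(j)=i,\ d(i,j)\le R\}|,\qquad W=|P_1|-S.$$
A set of centers $C$ induces an assignment: the points counted in $w(C)$ keep their labels, and all others go to a nearest center. The following is immediate.

**Observation 4.** *The induced assignment has switching cost at most $|P_1|-w(C)$. Its $k$-center cost is at most $\max\{R,\max_j d(j,C)\}$, and its $k$-median cost is at most $f(C)+\mathrm{cost}(P_1,\mathcal C_1)$.*

So the budget is met whenever $w(C)\ge W$, and we then call $C$ *feasible*. If $R\ge\mathrm{OPT}$, then $C^*$ is feasible, because $w(C^*)$ counts every point that keeps its label in the optimum.

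## 2 Algorithm for Label Consistent $k$-Center

Given a radius $R$, we run the following test, which takes $O(kn)$ time.

1. Greedily build a maximal set $Q\subseteq P$ with pairwise distances greater than $2R$. Fail as soon as $|Q|>k$.
2. Let $H$ consist of a heaviest point from each $\mathrm{Ball}(q,R)$, $q\in Q$. Let $C$ be $H$ together with the $k-|Q|$ heaviest remaining points. Succeed if $C$ is feasible.

**Lemma 5.** *A successful test gives cost at most $3R$ and switching cost at most $S$. The test succeeds whenever $R\ge\mathrm{OPT}$.*

*Proof.* Every point is within $2R$ of $Q$, hence within $3R$ of $H$. Observation 4 gives the first claim.

If $R\ge\mathrm{OPT}$, each of the disjoint balls $\mathrm{Ball}(q,R)$ meets $C^*$, so $|Q|\le k$. Swap each point of $H\setminus C^*$ into $C^*$, in exchange for a center in the same ball. No weight is lost, so we obtain a feasible $k$-set containing $H$. Since $C$ is a heaviest $k$-set containing $H$, it is feasible too. ∎

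*Proof of Theorem 1.* List all $n^2$ distances, one of which is $\mathrm{OPT}$. Test the median $R$ of the list. On success discard all entries $\ge R$, and on failure discard all entries $\le R$. Repeat until the list is empty, and return the solution of the smallest successful radius.

By Lemma 5, the entry $\mathrm{OPT}$ can be discarded only by a success with $R\le\mathrm{OPT}$. The cost is therefore at most $3\,\mathrm{OPT}$. Each round at least halves the list, so there are $O(\log n)$ tests, and finding all the medians takes $O(n^2)$ time. ∎

## 3 Approximation Algorithms for Label Consistent $k$-Median

By Observation 4, we are looking for a feasible set $C$ with $f(C)$ small. We know that $C^*$ is feasible and that $f(C^*)\le\mathrm{OPT}$.

### 3.1 Approximation for $k$-median via Local Search

We first shrink the instance, using a solution that ignores the budget.

**Fact 6 (Mettu and Plaxton [13]).** *There are a constant $\beta$ and a randomized $O(nk\operatorname{polylog}n)$-time algorithm that, given $n$ points of polynomial aspect ratio, returns a $k$-set $A$ satisfying $f(A)\le\beta\min_{|C|=k}f(C)$ with probability at least $1/2$.*

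Move every point to a nearest point of $A$, and let $n_a$ be the number that arrive at $a$. We choose centers only from $X=A\cup C_1$, which has at most $2k$ points. Put
$$\eta=\frac1{\log_2(4k)}\le\frac12,\qquad p=1-\eta,\qquad g(C)=\sum_{a\in A}\big(n_a\,d(a,C)\big)^p .$$
A *neighbor* of a $k$-set $C\subseteq X$ is a $k$-subset of $X$ that differs from $C$ by at most one swap. In particular, $C$ is its own neighbor.

**Lemma 7.** *For any $k$-sets $C,O\subseteq X$, there are neighbors $N_1,\dots,N_k$ of $C$ such that*

- (i) $\sum_i\big(w(N_i)-w(C)\big)=w(O)-w(C)$;
- (ii) $\sum_i\big(g(N_i)-g(C)\big)\le3g(O)-\eta\,g(C)$;
- (iii) $g(N_i)\le2g(C)+2g(O)$ *for every* $i$.

*Proof.* Match each point of $C\cap O$ to itself. Then repeatedly match a closest pair of unmatched points $c\in C$ and $o\in O$. Let $(c_1,o_1),\dots,(c_k,o_k)$ be the pairs in order of creation, and set $N_i=C-c_i+o_i$. This gives (i).

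Fix $a\in A$. Let $c_s$ and $o_t$ be its nearest points in $C$ and $O$, at distances $u$ and $v$. Clearly $d(a,N_t)\le v$, and $d(a,N_i)\le u$ for $i\ne s$. It remains to bound $d(a,N_s)$ when $s\neq t$.

- If $s<t$, the greedy rule gives $d(c_s,o_s)\le d(c_s,o_t)\le u+v$. So $o_s\in N_s$ is within $2u+v$ of $a$.
- If $s>t$, it gives $d(c_t,o_t)\le d(c_s,o_t)\le u+v$. So $c_t\in N_s$ is within $u+2v$ of $a$.

Since $(u+v)^p\le u^p+v^p$ and $2^p\le1+p=2-\eta$, we get
$$d(a,N_s)^p\le(2-\eta)(u^p+v^p).$$
Thus every $d(a,N_i)^p$ is at most $2u^p+2v^p$. Moreover, swap $t$ changes $d(a,\cdot)^p$ by at most $v^p-u^p$. Swap $s$, if different, changes it by at most $(1-\eta)u^p+2v^p$, and no other swap increases it. The total change is at most $3v^p-\eta u^p$. Multiplying by $n_a^p$ and summing over $a$ gives (ii) and (iii). ∎

The term $-\eta\,g(C)$ is the reason for taking powers: for $p=1$ it would vanish.

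**The algorithm.** Let $\delta(C)=W-w(C)$ be the *deficit* of $C$. An infeasible set has $1\le\delta(C)\le n$.

1. If $A$ is feasible, return it. Otherwise set $C\leftarrow A$ and $\lambda\leftarrow1/(2n)$.
2. While $\lambda\le3n\Delta/\eta$:
   - record the feasible neighbors of $C$;
   - multiply $\lambda$ by $1+\frac1{2k}$;
   - replace $C$ by an infeasible neighbor minimizing $g+\lambda\delta$.
3. Return a recorded set minimizing $g$.

**Lemma 8.** *If $O\subseteq X$ is a feasible $k$-set, the algorithm returns a feasible $k$-set whose $g$-value is at most $7g(O)/\eta$.*

*Proof.* Since $g(A)=0$, we may assume that $A$ is infeasible. Each $n_ad(a,C)$ is zero or at least $1$. Hence $g$ takes no value in $(0,1)$, and $g\le n\Delta$. Consider the invariant
$$g(C)+\lambda\,\delta(C)\le M:=\max\{1/2,\ 3g(O)/\eta\}.$$
It holds initially. It cannot hold when the loop ends, since then $\lambda>M$ and $\delta(C)\ge1$.

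Suppose that a round starts with the invariant true, and that the sets $N_1,\dots,N_k$ of Lemma 7 are all infeasible. By (i) and $w(O)\ge W$, their average deficit is at most $(1-\frac1k)\delta(C)$. The new multiplier $\lambda'$ satisfies $(1-\frac1k)\lambda'\le(1-\frac1{2k})\lambda\le(1-\frac\eta k)\lambda$. Together with (ii), this gives
$$\frac1k\sum_i\big(g(N_i)+\lambda'\delta(N_i)\big)\le\Big(1-\frac\eta k\Big)\big(g(C)+\lambda\delta(C)\big)+\frac{3g(O)}k\le M.$$
The algorithm does at least as well as this average, so the round preserves the invariant.

Therefore some round starts with the invariant true and with some $N_i$ feasible. In that round $g(C)\le3g(O)/\eta$, because $M=1/2$ would force $g(C)=0$. The set $N_i$ is recorded, and (iii) gives $g(N_i)\le(6/\eta+2)g(O)\le7g(O)/\eta$. ∎

Theorem 2 follows by translating from $g$ back to $f$ and counting operations, which we do in Appendix A.

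### 3.2 Linear Programming Relaxation

We use the standard relaxation, as in [3]. With $D_j=\sum_id(i,j)x_{ij}$, it minimizes $D=\sum_jD_j$ subject to
$$\sum_ix_{ij}=1,\qquad 0\le x_{ij}\le y_i\le1\quad(i,j\in P),\qquad y(P)=k,\qquad w\cdot y\ge W.$$
The set $C^*$ gives a solution of value at most $\mathrm{OPT}$. Both parts of Theorem 3 come from the next lemma, which is proved in Appendix B.

**Lemma 9.** *From a solution $(x,y)$ of value $D$, one can compute in polynomial time $k$-sets $C'$ and $C''$ with $f(C')\le9D$ and $w(C'')\ge W$. They are equal or differ by swapping two points with fractional $y$-values.*

*Proof of Theorem 3.* For part 1, round an optimal solution and open $C'\cup C''$. This feasible set has at most $k+1$ points and $f$-value at most $9\,\mathrm{OPT}$.

For part 2, call $i$ *heavy* if $w_i>\varepsilon S$. Since $w(P\setminus C^*)\le S$, at most $1/\varepsilon$ heavy points lie outside $C^*$. For each set $Z$ of at most $1/\varepsilon$ heavy points, fix $y_i=0$ on $Z$ and $y_i=1$ on the other heavy points. If the resulting program has a solution, round an optimal one.

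No heavy point is swapped, so $w(C')\ge W-\varepsilon S$, and $C'$ has switching cost at most $(1+\varepsilon)S$. Return the $C'$ with the smallest $f$-value. The choice of $Z$ that agrees with $C^*$ shows that this value is at most $9\,\mathrm{OPT}$.

In both parts, Observation 4 gives the stated cost. ∎

## Conclusion and Future Work

Once consistency is written as a lower bound on the weight of the centers, the three approximation theorems of [3] follow from elementary arguments about swaps. It would be interesting to find a potential under which the search of Section 3.1 achieves a constant factor in the same time, or one that works for $k$-means.

## Appendix A: Proof of Theorem 2

Let $A$ be the best of $\lceil10\log_2n\rceil$ runs of the algorithm in Fact 6. With probability at least $1-n^{-10}$, we have $f(A)\le\beta\,\mathrm{OPT}$.

**Approximation guarantee.** Put $h(C)=\sum_an_ad(a,C)$. The triangle inequality gives $|h(C)-f(C)|\le f(A)$. Subadditivity and concavity of $t^p$ give
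$$h(C)^p\le g(C)\le k^{\eta}h(C)^p\le2h(C)^p.$$

Replace each center of $C^*\setminus X$ by a nearest point of $X$, and pad the result to a $k$-set $O\subseteq X$. The replaced centers have weight zero, so $O$ is feasible. Since $A\subseteq X$, each $a\in A$ has $d(a,O)\le2d(a,C^*)$. Hence $h(O)\le2h(C^*)\le2(1+\beta)\mathrm{OPT}$.

By Lemma 8, the output $C$ is feasible and satisfies $h(C)\le(14/\eta)^{1/p}h(O)$. For $\eta\le1/2$ we have $1/p\le1+2\eta$ and $(14/\eta)^{2\eta}\le28$, so this factor is $O(1/\eta)=O(\log k)$. Thus $f(C)\le h(C)+f(A)=O(\log k)\cdot\mathrm{OPT}$, and Observation 4 applies.

**Time complexity.** Finding $A$, the numbers $n_a$ and the final assignment takes $O(nk\operatorname{polylog}n)$ time. The search has $O(k\log(n\Delta))$ rounds and need only store the best recorded set.

Each round takes $O(k^2)$ time by the usual bookkeeping [15]. First find the two nearest centers in $C$ of every $a\in A$. For each $o\in X\setminus C$, update these to the two nearest in $C+o$, in $O(k)$ time. Deleting $c$ affects only the points whose nearest center is $c$, and they move to their second nearest. One pass over $A$ therefore yields $g(C+o-c)$ for all $c\in C$. ∎

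## Appendix B: Rounding the Linear Programming Relaxation

We prove Lemma 9. Write $t^+=\max\{t,0\}$. The constraints give $(1-y(\mathrm{Ball}(j,r)))^+\le\sum_{i:d(i,j)>r}x_{ij}$, and integrating over $r$ gives
$$\int_0^\infty\big(1-y(\mathrm{Ball}(j,r))\big)^+dr\le D_j.\tag{1}$$

**Filtering and pairing.** Scan the points by nondecreasing $D_j$, and add $j$ to a set $Q$ unless $Q$ already has a point within $4D_j$ of it. Every $j$ then has a representative $q(j)\in Q$ with $d(j,q(j))\le4D_j$ and $D_{q(j)}\le D_j$.

For $q\in Q$, let $\sigma(q)$ be a nearest other point of $Q$. Put $R_q=d(q,\sigma(q))/2$ and $U_q=\{i:d(i,q)<R_q\}$. (If $|Q|=1$, put $R_q=\infty$ and form no pairs below.) The sets $U_q$ are disjoint. The scan ensures $R_q>2D_q$, so (1) gives $y(U_q)\ge1/2$.

Now scan $Q$ by nondecreasing $R_q$, and pair $q$ with $\sigma(q)$ if both are still unpaired. After the turn of $q$, either $q$ or $\sigma(q)$ belongs to a pair $\{s,t\}$ with $d(s,t)\le2R_q$. Then $R_s,R_t\le R_q$, so all of $U_s\cup U_t$ lies within $2R_q+2R_q+R_q=5R_q$ of $q$.

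**Bounding the connection cost.** Let $\mathcal L$ consist of the singletons, the balls $\mathrm{Ball}(q,r)$ with $q\in Q$ and $0\le r<R_q$, the unions $U_s\cup U_t$ over pairs, and $P$. Any two of these sets are nested or disjoint, so there are at most $2n$ of them. Define
$$K=\big\{z:\lfloor y(L)\rfloor\le z(L)\le\lceil y(L)\rceil\ \text{ for all }L\in\mathcal L\big\},$$
$$G(z)=\sum_{j\in P}\int_0^{R_{q(j)}}\big(1-z(\mathrm{Ball}(q(j),r))\big)^+dr.$$
On $K$, each $z(L)$ stays between consecutive integers, so $G$ is affine there. We have $y\in K$, and $G(y)\le\sum_jD_{q(j)}\le D$ by (1).

An integral point of $K$ is the indicator vector $\mathbf 1_C$ of a $k$-set. This set meets every paired union, because $y(U_s\cup U_t)\ge1$. Hence $d(q,C)\le5R_q$ for all $q\in Q$. The integral belonging to $q$ equals $\min\{d(q,C),R_q\}$, which is thus at least $d(q,C)/5$. Routing each $j$ through $q(j)$ gives
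$$f(C)\le4D+5G(\mathbf 1_C).\tag{2}$$

**A vertex has at most two fractional coordinates.** Compute a vertex $z$ of $K\cap\{z:w\cdot z\ge W\}$ that minimizes $G$, so that $G(z)\le D$. Call $L\in\mathcal L$ *tight* if $z(L)$ is an integer. The set $P$ is tight, and the constraints of all non-tight sets are slack.

Group the $m$ fractional coordinates of $z$ by the smallest tight set containing them. A group is a tight set minus its maximal tight proper subsets, which are disjoint. Its sum is therefore an integer, so it has at least two members. Thus there are at most $m/2$ groups.

Suppose $m\ge3$. Then $m>m/2+1$, so some nonzero vector $e$, supported on the fractional coordinates, sums to zero on every group and satisfies $w\cdot e=0$. The fractional coordinates of a tight set $L$ form a union of groups, so $e(L)=0$. Both $z+\theta e$ and $z-\theta e$ then lie in the polytope for small $\theta>0$. This is impossible at a vertex, so $m\in\{0,2\}$.

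**The two sets.** If $z=\mathbf 1_C$, take $C'=C''=C$. Otherwise the two fractional coordinates sum to $1$, and $z$ is a convex combination of the two integral vectors obtained by rounding one up and the other down. Either rounding leaves each $z(L)$ unchanged or moves it to an adjacent integer, so both vectors lie in $K$.

By averaging, one of them has $G\le D$; let $C'$ be its set. One of them, possibly the same, has weight at least $W$; let $C''$ be its set. In all cases (2) gives $f(C')\le9D$. Finally, the singleton constraints force both sets to agree with $y$ wherever $y$ is integral. ∎
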